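\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\iw}{\mathfrak i}
\newcommand{\HH}{\mathbf H}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathsf A}
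\newcommand{\Fl}{\on{Fl}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\St}{\on{St}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\cl}{\on{cl}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Equilibria of trigonometric Calogero--Moser systems]{Equilibria of trigonometric Calogero--Moser systems and nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complex equilibria of the trigonometric Calogero--Moser system with equal couplings, for every irreducible reduced root system. On the completed phase space, they form one irreducible family for each nilpotent orbit whose connected reductive centralizer is a torus. The isolated equilibria are in bijection with the distinguished orbits.

As an application, we show that the complex critical values of the Sutherland potential are Dynkin indices of $\mathfrak{sl}_2$-triples, and that the eigenvalues of its Hessian at any complex critical point are squares of even integers.
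\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected almost simple algebraic group over $\C$, with Lie algebra $\g$. Let $T$ be a maximal torus, $\ft$ its Lie algebra, $\Lambda$ its cocharacter lattice and $W$ the Weyl group. We normalize the invariant form on $\ft$ by $(\check\alpha,\check\alpha)=2$ for the long roots $\alpha$. The Sutherland potential is the meromorphic function
$$U(\vartheta)=\sum_{\alpha>0}\frac{(\check\alpha,\check\alpha)}{2\sin^2\langle\check\alpha,\vartheta\rangle},\qquad \vartheta\in\ft^* .$$
Through $q=\exp(2\sqrt{-1}\,\vartheta)$ it is a function on the regular part $\wh T_{\rm reg}$ of the dual torus. The trigonometric Calogero--Moser system is the Hamiltonian system on $(T^*\wh T_{\rm reg})/W$ with Hamiltonian $\Omega=\frac12(p,p)+\frac14U$.

This phase space is open in an affine variety $\M$, the spectrum of the center of the trigonometric Cherednik algebra, in which the particles are allowed to collide (\cite{Wi}, \cite{EtG}, \cite{Et}). The integrals of motion form a morphism $\pi:\M\to\ft/W$. An \emph{equilibrium} is a point of $\M$ where the Hamiltonian vector field of $\Omega$ vanishes. The equilibria without collisions correspond to the critical points of $U$.

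In type $A$, the critical points of $U$ form the trigonometric locus of Airault, McKean and Moser (\cite{AMM}). They are the zeros of Wronskians of trigonometric functions, and come in families indexed by partitions into distinct parts (see \cite{BL}, \cite{CFV}). For a general root system, Corrigan and Sasaki (\cite{CS}) studied the real equilibrium and found that its frequencies are integral. The complex equilibria appear in gauge theory. The extrema of elliptic Calogero--Moser potentials are expected to match the vacua of the $\mathcal N=1^*$ theory, which are described by nilpotent orbits and their centralizers (\cite{DW}, \cite{Do}, \cite{KT}). Bourget and Troost (\cite{BT1}, \cite{BT2}) tested this in small rank, partly by numerical computation and through trigonometric limits. However, I know of no classification of the complex equilibria for a general root system, even in the trigonometric case.

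\medskip

In this paper we give this classification. For a nilpotent orbit in $\g$, choose an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ with $e$ in the orbit and $h\in\ft$, and let $\Gamma$ be the centralizer of the triple in $G$. The class of $h$ in $\ft/W$ determines the orbit. Following \cite{Pa}, we call the orbit \emph{almost distinguished} if the identity component $\Gamma^0$ is a torus. It is distinguished if $\Gamma^0$ is trivial.

\begin{thm}\label{intro-main} (Theorem \ref{main})
(a) The image under $\pi$ of any equilibrium is the class of $h/2$, for an almost distinguished nilpotent orbit.

(b) For every almost distinguished orbit, the equilibria above $h/2$ form a closed subvariety of $\M$ isomorphic to the quotient of the dual torus of $\Gamma^0$ by $\pi_0(\Gamma)$.

In particular, the isolated equilibria are in bijection with the distinguished nilpotent orbits of $\g$.
\end{thm}

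\begin{cor} (Corollary \ref{potential})
At any complex critical point of $U$, the value of $U$ is the Dynkin index $(h,h)/2$ of an almost distinguished orbit, and each eigenvalue of the Hessian of $U$ is of the form $4m^2$ with $m\in\Z$.
\end{cor}

We do not decide which of the families meet the locus without collisions, and we do not treat the elliptic system.

\medskip

The steps of the proof are as follows. In Section 1, we recall the Cherednik algebra $\HH$ and extend the Hamiltonian vector field to a derivation of $\HH$.

In Section 2, we consider a simple $\HH$-module at an equilibrium. The derivation is inner on it. We prove that an extremal eigenspace is a tempered module over the graded Hecke algebra of a vertex of the alcove (Proposition \ref{extremal}). The nilpotent orbit then comes from the theorem of Kazhdan and Lusztig.

In Section 3, we represent the elements of $\HH$ and of its center by equivariant cycles, keeping track of their supports.

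In Section 4, we restrict these cycles to the open orbit in the eigenspace $\g(2)$ of $h$. This gives a ring homomorphism from the localized center onto the localized equivariant homology of the affine grassmannian of $\Gamma$. We prove that every equilibrium factors through it (Proposition \ref{factors}).

In Section 5, we find the equilibria in this homology ring and deduce the results above.

\medskip

The geometric realization of $\HH$ goes back to \cite{L1}, \cite{Va} and \cite{OY}. The description of its center in Proposition \ref{center} is the Coulomb branch description of \cite{BFN} and \cite{KN}, and we obtain it from the degeneration of Gaitsgory \cite{Ga}. We include proofs because we need the supports. The restriction in Section 4 is in the spirit of Hikita's conjecture \cite{Hi}. Braverman and Kazhdan (\cite{BK}) recently used Casselman's criterion to attach a point of the Calogero--Moser space of a double affine Hecke algebra to each Iwahori-spherical discrete series. Section 2 uses the same inequalities in the opposite direction, for a different algebra.

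\subsection*{Notations and conventions}

\sssec{}
Let $S=\C[\ft]$ and let $K$ be its field of fractions. We write $\xi$ for the variable in $\ft$. For $v\in\ft$, let $v^\flat\in S$ be the function $\xi\mapsto(v,\xi)$. Modules over noncommutative algebras are right modules, unless stated otherwise.

\sssec{}
The group $\wt W=\Lambda\rtimes W$ acts on $\ft_\R$ by affine transformations. We write $y^\mu$ for the translation by $\mu$. An affine root $a=\alpha+n$ has linear part $\bar a=\alpha$. Let $a_0,\dots,a_r$ be the simple affine roots and $\sigma_0,\dots,\sigma_r$ the corresponding reflections. Let $v_0,\dots,v_r$ be the vertices of the fundamental alcove, so that $a_j(v_i)=0$ for $j\ne i$. The length $l(w)$ is the cardinality of $\on{Inv}(w)=\{a>0 : w^{-1}a<0\}$.

\sssec{}
We let $\Gm$ act on $\g$ with weight $-1$, and trivially on flag varieties. For a variety $X$ with an action of $H\times\Gm$, we denote by $\A^H(X)$ the $H\times \Gm$-equivariant Chow group with complex coefficients, in which the parameter of $\Gm$ is set equal to $1$. Thus a line of $T$-weight $\alpha$ in $\g$ has Euler class $\alpha-1$. Equivariant Chow groups without the factor $\Gm$ are denoted by $A^H_*(X)$.

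We use the standard properties of these groups (\cite{Fu}, \cite{EG}, \cite{Br}): the exact sequence of a closed subset, surjectivity of pull-back along bundles in affine spaces, specialization, the equality $\A^H=(\A^T)^{W_H}$ for $H$ connected reductive with maximal torus $T$, and the localization theorem for the fixed points of a subtorus.

\tableofcontents

\section{Definition of the equilibria}

\subsection{The trigonometric Cherednik algebra}

The facts in this subsection are standard. See \cite{Ch}, \cite{Op} and \cite{Et}.

\sssec{}\label{defH}
Let $\wt W$ act on $K$ through $W$. In $K\rtimes\wt W$, put
$$\partial_j=\bar a_j^{\,-1}(1-\sigma_j),\qquad s_j=\sigma_j+\partial_j .$$
Let $\HH$ be the subalgebra generated by $S$, the $s_j$ and the elements of length zero. It is the trigonometric Cherednik algebra with Planck constant $0$ and all couplings equal to $1$.

There is a group homomorphism $w\mapsto s_w$ from $\wt W$ to $\HH^\times$ which sends $\sigma_j$ to $s_j$ and fixes the elements of length zero. The $s_w$ form a basis of $\HH$ as a left $S$-module, and
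\begin{equation}\label{triangular}
s_w=\gamma_w\,w+(\text{terms of smaller length}),\qquad \gamma_w=\prod_{a\in\on{Inv}(w)}\frac{\bar a-1}{\bar a}.
\end{equation}

\sssec{}
The center of $\HH$ is $Z=\HH\cap K[\Lambda]^W$. We write its elements as $z=\sum_\mu z_\mu y^\mu$. The elements $q^\mu:=s_{y^\mu}$ span a copy of $\C[\wh T]$. The center contains $S^W\otimes\C[\wh T]^W$, and $\HH$ is finite over this subalgebra. We put $\M=\on{Spec}Z$, and let $\pi$ be induced by $S^W\subset Z$. We view the points of $\M$ as characters $\psi:Z\to\C$.

\sssec{}\label{dunkl}
Letting $y^\mu$ act on $\ft$ as the translation by $\hbar\mu$ gives a flat deformation of $\HH$ over $\C[\hbar]$, hence a Poisson bracket on $Z$. The Dunkl--Cherednik operators identify the part of $\M$ above $\wh T_{\rm reg}/W$ with the Poisson variety $(T^*\wh T_{\rm reg})/W$. After the usual shift of the momenta, the function $\Omega=\frac12(\xi,\xi)\in S^W$ becomes
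\begin{equation}\label{hamiltonian}
\frac12(p,p)-\frac12\sum_{\alpha>0}\frac{(\check\alpha,\check\alpha)}{(q^{\check\alpha/2}-q^{-\check\alpha/2})^2}=\frac12(p,p)+\frac14U .
\end{equation}

\sssec{}
For $0\le i\le r$, let $G_i\subset G$ be the connected semisimple subgroup containing $T$ whose roots are the $\alpha$ with $\alpha(v_i)\in\Z$. Let $\g_i$ be its Lie algebra. The $\bar a_j$, $j\ne i$, are simple roots for $G_i$. We identify its Weyl group $W_i$ with the subgroup of $\wt W$ generated by the $\sigma_j$, $j\neq i$. The subalgebra $H_i\subset\HH$ generated by $S$ and the $s_j$, $j\ne i$, is the graded Hecke algebra of $G_i$ with equal parameters.

\subsection{The Hamiltonian vector field}

\sssec{}\label{defD}
Define a derivation $D$ of $K\rtimes\wt W$ by
$$D(fy^\mu w)=\mu^\flat fy^\mu w\qquad(f\in K,\ \mu\in\Lambda,\ w\in W).$$
For $v\in\ft_\R$ and $w\in\wt W$ we have
$$(D-\ad v^\flat)(fw)=(w(v)-v)^\flat fw .$$
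Hence $D-\ad v_i^\flat$ vanishes on $H_i$. The same formula shows that $D$ preserves $\HH$, and therefore $Z$. Up to sign, $D$ is the limit of $\hbar^{-1}\ad\Omega$. So its restriction to $Z$ is, up to sign, the Hamiltonian vector field of $\Omega$.

\begin{defi}
A point $\psi\in\M$ is an \emph{equilibrium} if $\psi(Dz)=0$ for all $z\in Z$.
\end{defi}

\begin{rem}\label{critical}
A trajectory in $T^*\wh T_{\rm reg}$ whose image modulo $W$ is constant is itself constant. By (\ref{hamiltonian}), the equilibria in $(T^*\wh T_{\rm reg})/W$ are thus the classes of the points where $p=0$ and $dU=0$.
\end{rem}

\section{Equilibria and tempered modules}

\subsection{An extremal eigenspace}

We call a finite dimensional $H_i$-module \emph{real tempered} if all its $S$-weights lie in the cone $\sum_{j\ne i}\R_{\ge0}\,\bar a_j^\vee$. This subsection proves:

\begin{prop}\label{extremal}
Let $\psi$ be an equilibrium. There exist a finite dimensional $\HH$-module $L$ on which $Z$ acts by $\psi$, an index $i$, and a simple real tempered $H_i$-submodule $V\subset L$.
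\end{prop}

\sssec{}
Since $D$ preserves $\ker\psi$, it acts on the non-zero finite dimensional algebra $\HH/(\ker\psi)\HH$. In characteristic zero a derivation preserves the radical, and the derivations of a semisimple algebra are inner. So on the semisimple quotient we have $D=\ad A$ for some element $A$. Let $L$ be a simple module of this quotient. By \ref{defD}, the operator
$$A_i:=A-v_i^\flat$$
on $L$ commutes with $H_i$, and in particular with $S$.

\begin{lem}\label{cone}
Let $\tau:\C\to\R$ be the real part or the imaginary part. There exist $i$ and a non-zero $H_i$-submodule $L'\subset L$ such that every weight $\chi=\sum_{j\ne i}c_j\bar a_j^\vee$ of $L'$ satisfies $\tau(c_j)\ge0$ for all $j\neq i$.
\end{lem}

\begin{proof}
Among all pairs $(i,b)$, where $b$ is an eigenvalue of $A_i$ on $L$, choose one with $\tau(b)$ maximal. Let $L'$ be the corresponding generalized eigenspace. It is stable under $H_i$.

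If $\chi$ is a weight of $L'$, then $A_j=A_i-(v_j-v_i)^\flat$ has the eigenvalue $b-(v_j-v_i,\chi)$. By maximality, $\tau((v_j-v_i,\chi))\ge0$. For $j,k\ne i$, the number $\bar a_k(v_j-v_i)=a_k(v_j)$ is positive if $j=k$ and zero otherwise. Thus $(v_j-v_i,\chi)$ is a positive multiple of $c_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extremal}]
We first show that the weights of $L$ are real. Apply Lemma \ref{cone} to the imaginary part, and choose a weight $\chi$ of $L'$ for which $\sum_j\on{Im}c_j$ is minimal. Suppose that $\on{Im}\chi\ne0$. It is a non-negative combination of the simple coroots of $G_i$, so $\on{Im}\bar a_j(\chi)>0$ for some $j\ne i$. The element
$$\bar a_js_j-1=(\bar a_j-1)\sigma_j\in H_i$$
has square $1-\bar a_j^2$, which does not vanish at $\chi$. So $\sigma_j\chi$, for the linear action of $\sigma_j$, is a weight of $L'$. This contradicts the minimality.

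Thus $\chi$ is real. All weights of $L$ are $W$-conjugate, because $S^W$ acts by a character. So they are all real. Now apply Lemma \ref{cone} to the real part, and let $V$ be a simple submodule of the resulting $L'$.
\end{proof}

\section{Cycles with supports}

In this section the index $i$ is fixed.

\subsection{Steinberg varieties}

\sssec{}
Let $I\subset G[[t]]$ be the Iwahori subgroup of the fundamental alcove, $\iw$ its Lie algebra and $\iw^+$ the Lie algebra of its pro-unipotent radical. Let $\Fl=G((t))/I$. We index the $T$-fixed points of $\Fl$ by $\wt W$, in such a way that $\Ad(w)$ sends the root space of $a$ to that of $wa$. Thus $y^\mu$ is represented by $t^{-\mu}$.

Let $\mathcal P\supset I$ be the parahoric subgroup of $v_i$, with Lie algebra $\fp$ and pro-nilpotent radical $\fp^+$. Setting $t=1$ on the root spaces which vanish at $v_i$ identifies $\fp/\fp^+$ with $\g_i$. We write $\bar s\in\g_i$ for the image of $s\in\fp$. Put $\fn_i=\iw^+/\fp^+$. The flag variety of $G_i$ is $\mathcal B_i=\mathcal P/I$.

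\sssec{}\label{defcl}
Let $E$ be a finite dimensional representation of $T\times\Gm$ and $F\subset\Fl$ a finite union of Schubert varieties. By localization, a class in $\A^T(E\times F)$ is uniquely of the form $\sum_wc_w[E\times\{w\}]$ with $c_w\in K$. We attach to it the element $\sum_w c_ww$ of $K\rtimes\wt W$. For a closed stable subset $X\subset E\times F$, composition with the push-forward gives a map
$$\cl:\A^T(X)\to K\rtimes\wt W .$$

\begin{defi}
For a closed $T\times\Gm$-stable subset $Y\subset\fn_i$, let
\begin{align*}
\St(Y)&=\{(x,g)\in Y\times\mathcal B_i : x\in\Ad(g)\fn_i\}\subset\fn_i\times\mathcal B_i,\\
X(Y)&=\{(s,g)\in\iw^+\times\Fl : \bar s\in Y,\ s\in\Ad(g)\iw^+\}.
\end{align*}
\end{defi}

A class on $X(Y)$ means a class on a truncation, where $g$ lies in some $F$ and $s$ is taken modulo $t^M\g[[t]]$, with $M$ large depending on $F$. Increasing $M$ (by pull-back) or $F$ (by push-forward) does not change $\cl$.

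The Steinberg variety of $G_i$ is induced from $\St(\fn_i)$ along the Borel subgroup. So $\A^T(\St(\fn_i))$ is its equivariant homology, with the parameter of $\Gm$ set equal to $1$. We will need the following theorem.

\begin{thm}\label{KL} (\cite{L1}, \cite{L3} Theorem 1.21; see also \cite{KL} Theorem 8.2 and \cite{CG} Chapters 7 and 8)

(a) The map $\cl$ identifies the convolution algebra $\A^T(\St(\fn_i))$ with $H_i$.

(b) Let $V$ be a simple real tempered $H_i$-module. There is an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ in $\g_i$, with $h\in\ft$, such that $V$ is a direct summand of the homology of the variety of Borel subalgebras of $\g_i$ containing $e$ and $h$, on which $H_i$ acts by convolution. The weights of $V$ are $W_i$-conjugate to $h/2$. \qed
\end{thm}

We allow the zero triple. To fix the signs, note that the regular orbit gives the character $s_j\mapsto1$, $\bar a_j\mapsto1$.

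\sssec{}\label{defY}
For $V$ and $e$ as in (b), let
$$Y_e=\{x\in\fn_i : e\notin\overline{\Ad(G_i)x}\}.$$
It is closed. The corresponding part of the Steinberg variety has empty fiber over $e$. Therefore
\begin{equation}\label{killfinite}
V\cdot\cl\big(\A^T(\St(Y_e))\big)=0 .
\end{equation}

\subsection{Induction with supports}

\begin{prop}\label{induction}
For every $Y$ we have
$$\cl\big(\A^T(X(Y))\big)\subset\cl\big(\A^T(\St(Y))\big)\cdot\HH .$$
\end{prop}

\begin{proof}
(1) We construct operators $R_j$ on $\A^T(X(Y))$. Let $\mathcal Q_j\supset I$ be the minimal parahoric subgroup of $a_j$, with Lie algebra $\mathfrak q_j$. Push a class forward along the $\mathbb P^1$-bundle $\Fl\to G((t))/\mathcal Q_j$ and pull it back. On the support of the result, $s$ is topologically nilpotent and lies in $\Ad(g)\mathfrak q_j$. So $s$ gives a section of the line bundle $\Ad(g)(\mathfrak q_j/\iw)$, whose zeros lie in $X(Y)$. Let $R_j$ be the push-pull followed by the intersection with the zero locus of this section.

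By localization, the push-pull multiplies $\cl$ on the right by $-\partial_j$, and the intersection multiplies it on the right by $-\bar a_j-1$. Hence
$$\cl(R_jc)=\cl(c)\,\partial_j(\bar a_j+1)=\cl(c)(1+s_j).$$
An element $\omega$ of length zero normalizes $I$. It acts on $X(Y)$ by right translation of $g$, and this multiplies $\cl$ on the right by $\omega$.

(2) The $\mathcal P$-orbits $O_w$ in $\Fl$ are indexed by the elements $w$ of minimal length in $W_iw$. Let $X_w$ be the part of $X(Y)$ above $O_w$. For $g\in O_w$, the image of $\fp\cap\Ad(g)\iw^+$ in $\g_i$ is the nilradical of a Borel subalgebra $b(g)$. The map $b:O_w\to\mathcal B_i$ is a bundle in affine spaces, and
$$X_w\to\St(Y),\qquad(s,g)\mapsto(\bar s,b(g))$$
is a composition of such bundles. So every class on $X_w$ is the pull-back $c_w$ of a class $c$ on $\St(Y)$.

(3) We claim that $c_w$ extends to a class on $X(Y)$, supported above $\overline O_w$, whose image under $\cl$ lies in $\cl(c)\HH$. This is clear for $w=1$, and the claim is preserved by right multiplication by elements of length zero. The initial segments of a reduced word for $w$ are again minimal in their cosets. So it suffices to pass from $w$ to $w\sigma_j$, when $l(w\sigma_j)>l(w)$ and both are minimal.

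Apply $R_j$ to the extension of $c_w$. The result is supported above $\overline O_{w\sigma_j}$. Above $O_{w\sigma_j}$, the push-pull is the pull-back of $c_w$ along the $\mathbb A^1$-bundle $O_{w\sigma_j}\to O_w$. The root $wa_j$ is positive and does not vanish at $v_i$, so its root space lies in $\fp^+$. The section in (1) is therefore a non-constant affine function of $s$ when $g$ and $\bar s$ are fixed, and its zero locus is $X_{w\sigma_j}$. So the restriction to $X_{w\sigma_j}$ is $c_{w\sigma_j}$. This proves the claim.

The proposition follows from (2), (3) and the exact sequence of a closed subset, by removing the orbits one at a time.
\end{proof}

\subsection{Specialization and the center}

\sssec{}
Let $H\supset T$ be a connected reductive subgroup of $G$ and $E\subset\g$ an $H$-stable subspace. Let $\Gr_H$ be the reduced affine grassmannian of $H$, and put
$$R(H,E)=\{(s,g)\in E[[t]]\times\Gr_H : s\in\Ad(g)E[[t]]\}.$$
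We use truncations as before, with $F$ a finite union of closures of $H[[t]]$-orbits. As in \ref{defcl}, we have a $W_H$-equivariant map $\cl:\A^T(R(H,E))\to K[\Lambda]$. The Iwahori orbits give a paving of $R(H,E)$ by affine spaces. The images of the classes of their closures are triangular with non-zero leading coefficients. So $\cl$ is injective.

\begin{lem}\label{specialization}
Let $\zeta\in\A^T(R(G,\g))$ be supported above a closed stable subset $\Sigma\subset\g[[t]]/t^M$. For $M'$ large, let $E\subset\iw^+$ be the space of polynomials of degree $<M'$, identified with $\iw^+/t^{M'}\g[[t]]$. Let $\Sigma_0\subset E$ be the fiber at $u=0$ of the closure in $E\times\mathbb A^1$ of
$$\{(s,u) : u\ne0,\ s(t+u)\bmod t^M\in\Sigma\}.$$
Then there is a class $\zeta_0$ on $X(\fn_i)$, supported above $\Sigma_0$, such that $\cl(\zeta_0)=\cl(\zeta)$.
\end{lem}

\begin{proof}
Let $\mathcal F\to\mathbb A^1$ be the ind-projective family of \cite{Ga}. Its fiber at $u$ classifies $G$-bundles on $\mathbb A^1$ with a trivialization outside $u$ and a Borel reduction at $0$. This fiber is $\Fl$ for $u=0$. For $u\ne0$ it is the product of $\Gr_G$, in the coordinate $t-u$, and of the flag variety of $G$. Using the base point of the latter, we embed $\Gr_G\times(\mathbb A^1\setminus0)$ in $\mathcal F$.

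For $u\ne0$, the Taylor expansion $E\to\g[[t]]/t^M$ at $u$ is surjective. So we can pull $\zeta$ back to a class on $E\times\mathcal F$ above $\mathbb A^1\setminus0$. Let $\zeta_0$ be its specialization at $u=0$, taken in the closure of its support. It is supported above $\Sigma_0$.

Consider the condition that $s$ is a regular section of the adjoint bundle, whose value at $0$ lies in the nilradical given by the reduction. This condition is closed and holds on the support for $u\ne0$. At $u=0$ it says that $s\in\Ad(g)\iw^+$. Thus $\zeta_0$ is a class on $X(\fn_i)$.

Finally, the $T$-fixed section indexed by $\mu$ specializes to the point $y^\mu$ of $\Fl$. Since specialization is $S$-linear and commutes with proper push-forward, we have $\cl(\zeta_0)=\cl(\zeta)$.
\end{proof}

\begin{prop}\label{center}
The map $\cl$ is an isomorphism from $\A^G(R(G,\g))$ onto $Z$.
\end{prop}

\begin{proof}
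The image lies in $K[\Lambda]^W$. It lies in $\HH$ by Lemma \ref{specialization}, Proposition \ref{induction} and Theorem \ref{KL} (a). So it lies in $Z$.

Conversely, let $z\in Z$ be non-zero. Choose $\mu$ with $z_\mu\ne0$ and $l(y^\mu)$ maximal. By (\ref{triangular}), we have $z_\mu=f\gamma_{y^\mu}$ with $f\in S$. Here
$$\gamma_{y^\mu}=\prod_{\alpha(\mu)<0}\Big(\frac{\alpha-1}{\alpha}\Big)^{-\alpha(\mu)},$$
so $f$ is invariant under the stabilizer $W_\mu$ of $\mu$.

The $G[[t]]$-orbit of $y^\mu$ in $\Gr_G$ has dimension $l(y^\mu)$, and the product of its tangent weights at $y^\mu$ is the denominator of $\gamma_{y^\mu}$. Above this orbit, $R(G,\g)$ is a subbundle of the trivial bundle $\g[[t]]$, and the Euler class of the quotient at $y^\mu$ is the numerator. The $G$-equivariant Chow group of this stratum is $S^{W_\mu}$. Extend $f$ to a class $\zeta$ on the closure of the stratum. Then $\cl(\zeta)$ agrees with $z$ on $W\mu$, and its other terms have smaller length. We conclude by induction applied to $z-\cl(\zeta)$.
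\end{proof}

\section{Restriction to the open orbit}

In \ref{ss-local} and \ref{ss-restriction}, we fix an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ in $\g$ with $h\in\ft$. Put $\chi=h/2$. Let $\g(j)$ be the $j$-eigenspace of $\ad h$, and let $N=\g(2)$. Let $G_h$ and $W_h$ be the centralizers of $h$ in $G$ and in $W$. The group $G_h$ is connected, the orbit $N^\circ=\Ad(G_h)e$ is open in $N$, and the stabilizer of $e$ in $G_h$ is $\Gamma$.

\subsection{Localization of the center}\label{ss-local}

\begin{lem}\label{invariant}
There are a polynomial $P$ on $N$ and a character $\kappa$ of $G_h$ such that:

(a) $P(\Ad(g)x)=\kappa(g)P(x)$, and the differential of $\kappa$ on $\ft$ is a positive multiple of $\chi^\flat$;

(b) $\{x\in N : P(x)\ne0\}=N^\circ=N\cap\Ad(G)e$.
\end{lem}

\begin{proof}
Choose bases and put
$$P(x)=\prod_{j>0}\det\big((\ad x)^j:\g(-j)\to\g(j)\big)^j .$$
The differential of its character sends $\mu$ to $2\sum_{j>0}j\on{tr}(\ad\mu\mid\g(j))=\on{tr}(\ad h\ad\mu)$. This gives (a).

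We have $P(e)\ne0$ by the representation theory of $\mathfrak{sl}_2$. If $P(x)\ne0$, the factor $j=2$ shows that $[\g(0),x]=N$, so $x\in N^\circ$. If $x\in N\cap\Ad(G)e$, its centralizer has dimension $\dim\g(0)+\dim\g(1)$. Then $\ad x$ maps $\bigoplus_{j\ge0}\g(j)$ onto $\bigoplus_{j\ge2}\g(j)$, and again $[\g(0),x]=N$.
\end{proof}

\sssec{}\label{local}
Let $\cO$ be the local ring of $S^{W_h}$ at $\chi$, and $\fm$ its maximal ideal. Put
$$Z_\chi=\cO\otimes_{S^W}Z\subset K[\Lambda].$$
The map $\ft/W_h\to\ft/W$ is \'etale at $\chi$. So $\on{Spec}(Z_\chi/\fm Z_\chi)$ is the fiber of $\pi$ at $\chi$, and we view the points of this fiber as characters of $Z_\chi$. The derivation $D$ acts $\cO$-linearly on $Z_\chi$.

Write $R=R(G_h,N)$. It is the fixed locus in $R(G,\g)$ of the subgroup $\{(h(c),c^2)\}$ of $T\times\Gm$. By the localization theorem, the push-forward $\A^T(R)\to\A^T(R(G,\g))$ becomes an isomorphism over the local ring of $S$ at $\chi$. It multiplies $\cl$ by the Euler class $\epsilon$ of $(\g/N)[[t]]/t^M$, which is a unit of $\cO$.

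For any $S$-module $B$ with a semilinear action of $W$, \'etale descent gives $\cO\otimes_{S^W}B^W=\cO\otimes_{S^{W_h}}B^{W_h}$. Taking $B=\A^T(R(G,\g))$, we deduce from Proposition \ref{center} an isomorphism
\begin{equation}\label{localiso}
\cl:\cO\otimes_{S^{W_h}}\A^{G_h}(R)\xrightarrow{\ \sim\ }Z_\chi .
\end{equation}
Since $\{(h(c),c^2)\}$ acts trivially on $R$, we have $\A^{G_h}(R)=A^{G_h}_*(R)$. The equivariant parameter on the right hand side is $\eta=\xi-\chi$.

\sssec{}\label{grading}
The function $\mu\mapsto(\chi,\mu)$ factors through $\pi_1(G_h)=\pi_0(\Gr_{G_h})$. We call its value the \emph{degree} of the component. By (\ref{localiso}), the ring $Z_\chi$ is graded:
$$Z_\chi=\bigoplus_dZ_{\chi,d},$$
where $Z_{\chi,d}$ consists of the elements which involve only the $y^\mu$ with $(\chi,\mu)=d$.

Let $\mathcal L$ be the ample determinant line bundle on $\Gr_G$ attached to the adjoint representation. The weight of $T$ on its fiber at $y^\mu$ is a fixed non-zero multiple of $\mu^\flat$. Since $(\mu,\xi)=(\mu,\chi)+(\mu,\eta)$, there is a constant $c\neq0$ such that
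\begin{equation}\label{chern}
Dz=dz+c\,c_1^{G_h}(\mathcal L)\cap z\qquad\text{for }z\in Z_{\chi,d}.
\end{equation}

\begin{lem}\label{nilpotent}
For every $n$, the operator $D-d$ is locally nilpotent on $Z_{\chi,d}/\fm^nZ_{\chi,d}$. Every equilibrium above $\chi$ vanishes on $Z_{\chi,d}$ for $d\ne0$.
\end{lem}

\begin{proof}
The Chow group of a truncation of $R$ is a finitely generated graded module over $\C[\eta]^{W_h}$. Its quotient by $\fm^n$ is a finite dimensional graded space, on which a Chern class is nilpotent. So the first assertion follows from (\ref{chern}).

Let $\psi$ be an equilibrium above $\chi$ and $z\in Z_{\chi,d}$. For $k$ large we have $0=\psi((D-d)^kz)=(-d)^k\psi(z)$.
\end{proof}

\subsection{Construction of the restriction morphism}\label{ss-restriction}

\sssec{}\label{defJ}
Let $T_e$ be a maximal torus of $\Gamma^0$, with Lie algebra $\ft_e$ and cocharacter lattice $\Lambda_e$. After conjugating the triple by $G_h$, we may assume that $T_e\subset T$. Put
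$$J=A^{\Gamma^0}_*(\Gr_{\Gamma^0}).$$
By localization, $J$ is a subring of $\C(\ft_e)[\Lambda_e]$ (\cite{BFM}). The group $\pi_0(\Gamma)$ acts on it by ring automorphisms, and $A^\Gamma_*(\Gr_{\Gamma^0})=J^{\pi_0(\Gamma)}$. Let $\nu$ be the variable in $\ft_e$. Then $J$ is an $S^{W_h}$-algebra through $\xi=\chi+\nu$. It carries the derivation
$$D\Big(\sum f_\mu y^\mu\Big)=\sum(\mu,\nu)f_\mu y^\mu,$$
which is the cap product with $c\,c_1(\mathcal L)$.

\begin{defi}\label{defI}
Let $\mathcal I_\chi\subset Z_\chi$ be the $\cO$-module spanned by the $Z_{\chi,d}$ with $d\ne0$, and by the classes of degree $0$ supported on the closed subset $\{P(s(0))=0\}$ of $R$. It depends only on $h$.
\end{defi}

\begin{prop}\label{restriction}
There is a surjective homomorphism of $\cO$-algebras
$$\rho:Z_\chi\to\cO\otimes_{S^{W_h}}J^{\pi_0(\Gamma)}$$
which commutes with $D$ and has kernel $\mathcal I_\chi$.
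\end{prop}

\begin{proof}
(1) We compute the fiber of $R$ above the constant section $s=e$. Let $g$ lie in a component of degree $d$. By Lemma \ref{invariant} (a), the valuation of $P(\Ad(g)^{-1}e)$ is a fixed positive multiple of $d$. So the fiber is empty in negative degrees.

If $d=0$ and $\Ad(g)^{-1}e\in N[[t]]$, the value of this section at $t=0$ lies in $N^\circ$. The orbit map $G_h\to N^\circ$ is smooth, so the sections whose value at $0$ lies in $N^\circ$ form a single orbit under $G_h[[t]]$. Therefore $g\in\Gamma((t))G_h[[t]]$. Thus the fiber in degree $0$ is $\Gr_{\Gamma^0}$.

(2) Let $R^\circ$ be the open subset of the degree $0$ part of $R$ where $P(s(0))\ne0$. By (1), each truncation of $R^\circ$ is induced from a closed subset of $\Gr_{\Gamma^0}$, along the inclusion of a jet group of $\Gamma$ in a jet group of $G_h$. These jet groups are extensions of $\Gamma$ and $G_h$ by unipotent groups. So the Gysin pull-back to $s=e$ is an isomorphism
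$$A^{G_h}_*(R^\circ)\simeq A^\Gamma_*(\Gr_{\Gamma^0}).$$

Define $\rho$ on $Z_{\chi,0}$ by restriction to $R^\circ$, and let it be zero in the other degrees. By the exact sequence of a closed subset, $\rho$ is surjective with kernel $\mathcal I_\chi$. It commutes with Chern classes, hence with $D$ by (\ref{chern}).

(3) It remains to show that $\rho$ is multiplicative. Let $C$ be the centralizer of $T_e$ in $G_h$. The connected components of the $T_e$-fixed locus $\Gr_C$ of $\Gr_{G_h}$ are indexed by the quotient $\pi_1(C)$ of $\Lambda$. For $z\in Z_\chi$ and $\beta\in\pi_1(C)$, put
$$z_\beta=\sum_{\mu\in\beta}z_\mu\in K .$$

Let $\bar z$ be the class $\sum z_\mu[y^\mu]$ on $\Gr_{G_h}$. At the generic point of the subspace $\{\eta\in\ft_e\}$, it comes from a unique class on $\Gr_C$, and $z_\beta$ is the integral of this class over the component $\beta$. So $z_\beta$ is regular at this generic point. We obtain a ring homomorphism
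$$\varphi:Z_\chi\to\C(\ft_e)[\pi_1(C)],\qquad\varphi(z)=\sum_\beta z_\beta(\chi+\nu)\,y^\beta .$$
By the description as an integral, $\varphi(z)$ depends only on the image of $\bar z$ in the $T_e$-equivariant Chow group of $\Gr_{G_h}$.

This image is the pull-back of the class of $z$ on $N[[t]]\times\Gr_{G_h}$ along any $T_e$-fixed point of $N[[t]]$. We take the point $e$. By (1), we get $\varphi(z)=0$ if $z$ has negative degree. If $z$ has degree $0$, we get that $\varphi(z)$ is the image of $\rho(z)$ under
$$\C(\ft_e)[\Lambda_e]\to\C(\ft_e)[\pi_1(C)].$$
This map is injective, because $T_e$ is central in $C$. Hence $\rho$ is a ring homomorphism on $Z_{\chi,0}$, and it vanishes on $Z_{\chi,d}Z_{\chi,-d}$ for $d\ne0$. So it is a ring homomorphism on $Z_\chi$.
\end{proof}

\subsection{Equilibria factor through the restriction morphism}

\begin{prop}\label{factors}
Let $\psi$ be an equilibrium. There is an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ with $h\in\ft$ such that $\psi$ lies above $\chi=h/2$ and vanishes on $\mathcal I_\chi$.
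\end{prop}

\begin{proof}
Let $L$, $i$ and $V$ be as in Proposition \ref{extremal}. Let $m\in V$ be a non-zero eigenvector of $S$, of weight $\chi$. Then $\psi$ lies above $\chi$. Let $(e,h,e^-)$ be the triple in $\g_i$ given by Theorem \ref{KL} (b). After conjugation in $G_i$, we may assume that $h=2\chi$. By (\ref{killfinite}) and Proposition \ref{induction},
\begin{equation}\label{killaffine}
m\cdot\cl\big(\A^T(X(Y_e))\big)=0\quad\text{in }L .
\end{equation}

In view of Lemma \ref{nilpotent}, we have to show that $\psi(z)=0$ when $z$ is the image of a class in $\A^{G_h}(R)$ supported on $\{P(s(0))=0\}$. Its push-forward $\zeta$ to $R(G,\g)$ satisfies $\cl(\zeta)=\epsilon z$, with $\epsilon$ as in \ref{local}. It is supported above
$$\Sigma=\{s\in N[[t]]/t^M : P(s(0))=0\},$$
and we may assume that $M\ge2$. Let $E$ and $\Sigma_0$ be as in Lemma \ref{specialization}.

(1) We show that $\bar s\in N$ and $P(\bar s)=0$ for all $s\in\Sigma_0$. For $s\in E$, write $s=s'+s''$, where $s'$ takes values in $N$ and $s''$ in the sum of the other $\g(j)$. The element $\exp(2\pi\sqrt{-1}\,v_i)$ of $T$ fixes $e\in\g_i$, and $P(e)\ne0$. So $n=d\kappa(v_i)$ is an integer. Since $s'\in\fp$, the expression $\Ad(t^{v_i})s'(t)$ is the sum of $\overline{s'}$ and of terms with positive rational powers of $t$. Hence
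$$Q(s,t):=t^nP(s'(t))=P\big(\Ad(t^{v_i})s'(t)\big)$$
is a polynomial function on $E\times\mathbb A^1$, and $Q(s,0)=P(\overline{s'})$.

Suppose that $u\ne0$ and that the Taylor expansion of $s$ at $u$ lies in $\Sigma$. Then $(t-u)^M$ divides $s''$, and $Q(s,u)=0$. Both conditions are closed in $E\times\mathbb A^1$. So for $s\in\Sigma_0$, we have $t^M\mid s''$ and $P(\overline{s'})=0$. As $t^2\g[[t]]\subset\fp^+$, we get $\bar s=\overline{s'}$. This proves the assertion.

(2) We show that $\bar s\in Y_e$ for all $s\in\Sigma_0$. The orbit of $e$ under the centralizer of $h$ in $G_i$ is dense in $N\cap\g_i$. So $\bar s$ lies in the closure of $\Ad(G_i)e$. If $\bar s\notin Y_e$, then $e$ also lies in the closure of $\Ad(G_i)\bar s$, so $\bar s$ is conjugate to $e$. This contradicts (1) and Lemma \ref{invariant} (b).

(3) By (2) and Lemma \ref{specialization}, the element $\epsilon z$ lies in $\cl(\A^T(X(Y_e)))\subset\HH$. By (\ref{killaffine}), it annihilates $m$.

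Since $\epsilon z\in Z_\chi$, we can write $f\epsilon z=\sum f_kz_k$ with $f,f_k\in S^{W_h}$, $f(\chi)\ne0$ and $z_k\in Z$. Applying this equality to $m$, we find that $m\cdot\epsilon z=\psi(\epsilon z)m$. Thus $\psi(\epsilon z)=0$. As $\epsilon$ is a unit of $\cO$, we get $\psi(z)=0$.
\end{proof}

\section{Classification of the equilibria}

\subsection{Equilibria in the completed phase space}

\begin{thm}\label{main}
Every equilibrium lies above $h/2$ for some $\mathfrak{sl}_2$-triple. If $\Gamma^0$ is not a torus, there is no equilibrium above $h/2$. If $\Gamma^0$ is a torus, the equilibria above $h/2$ form a closed subvariety of $\M$ isomorphic to $\wh{\Gamma^0}/\pi_0(\Gamma)$.
\end{thm}

\begin{proof}
The first assertion is contained in Proposition \ref{factors}.

Fix a triple and let $\chi=h/2$. An element $w\in W$, acting on $K[\Lambda]$, fixes $Z$ pointwise and sends $\mathcal I_\chi$ to $\mathcal I_{w\chi}$. So by Proposition \ref{factors}, every equilibrium above $\chi$ vanishes on $\mathcal I_\chi$, for any choice of the representative $\chi$. By Proposition \ref{restriction}, the equilibria above $\chi$ are then exactly the characters of $J^{\pi_0(\Gamma)}$ which lie above $\chi\in\ft/W_h$ and vanish on the image of $D$.

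Any character of $J^{\pi_0(\Gamma)}$ extends to $J$. If it lies above $\chi$, the extension lies above $\nu=0$, because $\chi$ is fixed by $W_h$. So the extension factors through the non-equivariant Chow group $A_*(\Gr_{\Gamma^0})$.

Suppose that $\Gamma^0$ is not a torus. Then the neutral component of $\Gr_{\Gamma^0}$ contains a projective curve, on which $\mathcal L$ has positive degree. Hence there is $z\in J$ such that $Dz$ maps to the class $1$ of the base point in $A_*(\Gr_{\Gamma^0})$. By averaging, we may take $z$ invariant under $\pi_0(\Gamma)$. Every character above $\chi$ takes the value $1$ on $Dz$. So there is no equilibrium.

Suppose that $\Gamma^0=T_e$. Then $J=\C[\ft_e\times\wh T_e]$ and $Dy^\mu=(\mu,\nu)y^\mu$. So every character above $\nu=0$ vanishes on the image of $D$. These characters form the variety $\wh T_e/\pi_0(\Gamma)$. It is a closed subvariety of $\M$ because $\rho$ is surjective.
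\end{proof}

This proves Theorem \ref{intro-main}, since there are finitely many nilpotent orbits and they have distinct classes $h/2$.

\begin{rem}
The equilibria are given explicitly by the homomorphism $\varphi$ in the proof of Proposition \ref{restriction}. For a distinguished orbit and $z\in Z$, the rational function $\sum_{(h,\mu)=0}z_\mu$ is regular at $h/2$. Its value there is the value of $z$ at the equilibrium.
\end{rem}

\subsection{Critical points of the potential}

\begin{cor}\label{potential}
Let $\vartheta\in\ft^*$ be a critical point of $U$. There is an almost distinguished orbit such that:

(a) $U(\vartheta)=(h,h)/2$, and the critical locus has dimension $\dim\Gamma$ at $\vartheta$;

(b) every eigenvalue of the Hessian of $U$ at $\vartheta$, with respect to the invariant form, is equal to $4(h,\mu)^2$ for some coweight $\mu$, and $(h,\mu)$ is an integer.

Modulo $W$ and the periods of $U$, there is at most one isolated critical point for each distinguished orbit.
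\end{cor}

\begin{proof}
By Remark \ref{critical}, $\vartheta$ gives an equilibrium $\psi$. By Theorem \ref{main}, it lies above $\chi=h/2$ for an almost distinguished orbit. By (\ref{hamiltonian}), we have $\frac14U(\vartheta)=\frac12(\chi,\chi)$. The dimension is given by Theorem \ref{main}. This proves (a). For the last assertion, take $G$ simply connected, so that $\wh T$ is the quotient of $\ft^*$ by the periods.

For (b), take $G$ adjoint. Then $W$ acts freely on $\wh T_{\rm reg}$, so the cotangent space of $\M$ at $\psi$ is that of $T^*\wh T_{\rm reg}$. It is spanned by homogeneous elements of $Z_\chi$. By Lemma \ref{nilpotent} with $n=2$, the eigenvalues of $D$ on it are of the form $(\chi,\mu)$ with $\mu\in\Lambda$.

Since $\log q=2\sqrt{-1}\,\vartheta$, the linearized equation of motion is
$$\delta\ddot\vartheta=\tfrac1{16}\on{Hess}(U)\,\delta\vartheta .$$
So the eigenvalues of the Hessian are of the form $16(\chi,\mu)^2=4(h,\mu)^2$. Finally, $h$ lies in the coroot lattice, and $(\check\alpha,\mu)=\frac12(\check\alpha,\check\alpha)\alpha(\mu)$ is an integer for every root $\alpha$.
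\end{proof}

\begin{example}
For $\mathfrak{sl}_n$, the almost distinguished orbits are given by the partitions of $n$ into distinct parts. A partition $(n_1,\dots,n_k)$ gives a family of dimension $k-1$, on which $4\Omega=\sum_j n_j(n_j^2-1)/6$. We recover the classical description of the locus.

For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, the space $\M$ has respectively $2$, $4$, $3$, $6$ and $11$ isolated equilibria.
\end{example}

\begin{example}
For $\mathfrak{sp}_4$ we have
$$U=\frac1{\sin^2\vartheta_1}+\frac1{\sin^2\vartheta_2}+\frac2{\sin^2(\vartheta_1+\vartheta_2)}+\frac2{\sin^2(\vartheta_1-\vartheta_2)} .$$
With $u_j=1/(2\sin^2\vartheta_j)$, this becomes
$$U=2+\frac{2(u_1+u_2)^2(u_1+u_2-1)}{(u_1-u_2)^2}.$$
The coordinate $u_j$ is ramified at $1/2$. So the critical locus consists of the point $\{u_1,u_2\}=\{1/2,3/2\}$, where $U=10$, and of the curve $u_1+u_2=0$, where $U=2$. The point corresponds to the regular orbit, of Dynkin index $10$. The curve corresponds to the orbit $(2,2)$, of Dynkin index $2$, whose reductive centralizer in $\on{Sp}_4$ is $\on{O}_2$. The two other orbits are not almost distinguished.
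\end{example}

\end{document}
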